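# Binary Bargmann Symmetry Constraints with Infinitely Many Eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** The binary Bargmann symmetry constraints of the multi-wave interaction equations associated with the $n\times n$ AKNS spectral problem are extended to infinitely many eigenvalues, with square summable eigenfunctions. The constrained flows still commute and have one integral of motion for each degree of freedom. Their involutive solutions are then characterized. A spatially periodic solution is involutive if and only if its initial value has an absolutely convergent Fourier series. A local form of this criterion holds without periodicity. In the anti-Hermitian case the representation gives bounds that are uniform in time, together with an explicit error estimate for truncation to finitely many eigenvalues.

## 1 Introduction

Nonlinearization of Lax pairs [1,2] replaces a soliton equation by commuting Hamiltonian systems for its eigenfunctions. Ma [3] carried this out for the multi-wave interaction equations with a $3\times3$ spectral problem. He showed that a binary Bargmann symmetry constraint with $N<\infty$ eigenvalues gives two Liouville integrable flows, whose joint trajectories produce the so-called involutive solutions. Ma and Zhou [4] proved the same for $n\times n$ matrices and in $2+1$ dimensions. Flows of this type are integrated on algebraic curves in [5], and prescribed Baker–Akhiezer data are realized by finite-dimensional multi-wave Hamiltonians in [6]. All these solutions are real analytic and belong to finite-dimensional families.

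For second order spectral problems, identities among infinitely many squared eigenfunctions are classical. McKean and Trubowitz [7] found them for Hill's operator, and Deift, Lund and Trubowitz [8] used them to write the associated wave equations as systems of constrained oscillators. We take the idea of passing to $N=\infty$ from these works. For $n\ge3$, Schmidt [9] described smooth periodic potentials by Riemann surfaces of infinite genus, but we know of no representation by a Bargmann constraint. The new difficulty is that several arithmetic progressions of resonances occur, and they may come arbitrarily close to one another.

We determine exactly which periodic solutions the constraint reaches when $N\le\infty$. For every $n$, all real velocities and every admissible choice of the constants in the constraint, they are the solutions with initial value in the Wiener algebra (Theorem 7.1). No smallness, genericity, reality or Diophantine condition is imposed. In particular, every periodic solution with initial value in $H^r$, $r>1/2$, *is* an involutive solution, and not only a limit of such solutions.

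Sections 2–4 set up the equations and the constrained flows. Sections 5 and 6 construct a Lax operator of Bargmann type for a given periodic potential. Section 7 contains the main theorems, and Section 8 concludes.

## 2 Multi-wave interaction equations

Let $n\ge2$, and let
$$A=\operatorname{diag}(a_j),\qquad B=\operatorname{diag}(b_j),\qquad \Gamma=\operatorname{diag}(\gamma_j)$$
be real $n\times n$ matrices, with the $a_j$ distinct and the $\gamma_j$ distinct. For a complex matrix $U=(u_{jk})$ with zero diagonal, put
$$V=\theta(U)=(c_{jk}u_{jk}),\qquad c_{jk}=\frac{b_j-b_k}{a_j-a_k},$$
so that $[A,V]=[B,U]$. The binary Lax systems
$$\phi_x=(i\lambda A+U)\phi,\qquad \psi_x=-(i\lambda A+U)^T\psi,\tag{2.1}$$
$$\phi_t=(i\lambda B+V)\phi,\qquad \psi_t=-(i\lambda B+V)^T\psi\tag{2.2}$$
have as their compatibility condition the multi-wave interaction equations
$$U_t-V_x+[U,V]=0.\tag{2.3}$$
For $n=3$ these are the equations of [3]. Their linearization is
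$$\Delta_t-\theta(\Delta)_x+[\Delta,V]+[U,\theta(\Delta)]=0.\tag{2.4}$$

A *solution* means a continuous distributional solution. Unless another domain is named, it is defined on $\mathbb R\times J$, where $J$ is an open interval containing $0$. We use two standard facts.

First, let $v=\max|c_{jk}|$ and $0<\ell\le\infty$. Integration along characteristics and Gronwall's inequality show that a solution of (2.3) or (2.4) is determined in
$$\mathcal T_\ell=\{(x,t)\in\mathbb R\times J:\ |x|+v|t|<\ell\}$$
by its initial values on $(-\ell,\ell)$.

Second, for a solution $U$, the systems (2.1) and (2.2) have a common $C^1$ solution with any prescribed value at the origin. Indeed, after mollification of $U$ the curvature tends to zero locally uniformly. Hence the parallel transports along the two paths joining opposite corners of a rectangle agree in the limit.

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\langle z\rangle=1+|z|$, and $E_{jk}$ for the matrix units. For $\sigma\ge0$, let $\mathcal W_\sigma$ be the Banach algebra of $2\pi$-periodic matrix functions with
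$$\|F\|_\sigma=\sum_{j,k,m}\langle m\rangle^\sigma|\hat F_{jk}(m)|<\infty .$$
Thus $\mathcal W=\mathcal W_0$ is the Wiener algebra. Other periods reduce to $2\pi$ by scaling.

## 3 Binary Bargmann symmetry constraints

Call a finite or infinite sequence $(\lambda_s)$ *admissible* if its terms are distinct, have bounded imaginary parts, and have no finite accumulation point. The phase space $\mathcal H$ consists of the sequences $(\phi^{(s)},\psi^{(s)})$ in $\mathbb C^n\times\mathbb C^n$ with $\sum_s(|\phi^{(s)}|^2+|\psi^{(s)}|^2)<\infty$. Put
$$R_s=\phi^{(s)}\psi^{(s)T},\qquad R=\sum_sR_s.$$
The binary Bargmann symmetry constraint is
$$[\Gamma,U]=i[A,R],\qquad\text{that is,}\qquad u_{jk}=\tilde u_{jk}:=i\,\frac{a_j-a_k}{\gamma_j-\gamma_k}R_{jk}\quad(j\ne k).\tag{3.1}$$
Substituting $\tilde U$ and $\tilde V=\theta(\tilde U)$ into (2.1) and (2.2), with $\lambda=\lambda_s$, gives the spatial and temporal *constrained flows*.

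We call $U$ *involutive* on an open set if there is an admissible sequence and a continuous map from that set into $\mathcal H$ whose components solve both constrained flows, with $U=\tilde U$. For finite sequences this is the notion of [3,4].

The data are *unitary* if all $\lambda_s$ are real and $\psi^{(s)}=e_s\overline{\phi^{(s)}}$ with constant signs $e_s=\pm1$. Then $R$ is Hermitian, and $\tilde U,\tilde V$ are anti-Hermitian.

Both sides of (3.1) are symmetries [3,4], so the constraint needs to be checked only at $t=0$.

**Lemma 3.1.** *Let $U$ be a solution and $(\lambda_s)$ an admissible sequence. Let $\phi^{(s)},\psi^{(s)}$ solve (2.1) and (2.2) at $\lambda_s$, with values at the origin forming a point of $\mathcal H$. If (3.1) holds on $(-\ell,\ell)\times\{0\}$, then $U$ is involutive on $\mathcal T_\ell$.*

*Proof.* The numbers $\operatorname{Im}\lambda_s$ are bounded. So on compact sets $|\phi^{(s)}|$ and $|\psi^{(s)}|$ are at most $C$ times their values at the origin, with $C$ independent of $s$. By dominated convergence, the map into $\mathcal H$ is continuous.

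Applying $\operatorname{ad}\Gamma$ to (2.3) shows that $[\Gamma,U]$ solves (2.4). For $\Delta=[A,R_s]$ we have $\theta(\Delta)=[B,R_s]$. By the Jacobi identity, the left side of (2.4) then equals
$$[[A,V]-[B,U],R_s]=0.$$
Hence $[\Gamma,U]-i[A,R]$ solves (2.4). It vanishes initially on $(-\ell,\ell)$, and therefore on $\mathcal T_\ell$. ∎

## 4 Lax representations and Liouville integrability

As in [3,4], the spatial flow is $\phi_x^{(s)}=-\partial H^x/\partial\psi^{(s)}$, $\psi_x^{(s)}=\partial H^x/\partial\phi^{(s)}$, with
$$H^x=-i\sum_{j,s}a_j\lambda_s\phi^{(s)}_j\psi^{(s)}_j-i\sum_{j<k}\frac{a_j-a_k}{\gamma_j-\gamma_k}R_{jk}R_{kj}.$$
The temporal Hamiltonian has $b_j$ in place of $a_j$. For $N=\infty$ these Hamiltonians are densely defined. The Lax operator is
$$L(\lambda)=\Gamma+\sum_s\frac{R_s}{\lambda-\lambda_s}.\tag{4.1}$$
If the eigenfunctions solve (2.1) with any continuous potential $U$, termwise differentiation gives
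$$L_x-[i\lambda A+U,L]=[\Gamma,U]-i[A,R].\tag{4.2}$$
The same holds with $t,B,V$ in place of $x,A,U$. The constrained flows therefore have the Lax representations
$$L_x=[i\lambda A+\tilde U,L],\qquad L_t=[i\lambda B+\tilde V,L].\tag{4.3}$$
Define continuous polynomials on $\mathcal H$ by
$$I_{js}=-\prod_{k\ne j}(\gamma_j-\gamma_k)^{-1}\operatorname*{Res}_{\lambda=\lambda_s}\det(\gamma_jI-L(\lambda)).$$
Set also
$$\kappa=\max_{j\ne k}\frac{\max(|a_j-a_k|,|b_j-b_k|)}{|\gamma_j-\gamma_k|}.$$

**Theorem 4.1.** *Fix an admissible sequence.*

*(a) The constrained flows are locally well posed on $\mathcal H$ and commute. Along their joint trajectories, $\tilde U$ solves (2.3).*

*(b) For unitary data the joint trajectory exists on $\mathbb R^2$. Each $|\phi^{(s)}|$ is constant, and $|\tilde U|\le\kappa\mu$, where $\mu=\sum_s|\phi^{(s)}|^2$.*

*(c) The $I_{js}$ are integrals of both flows and are in involution. Their differentials are linearly independent on a dense $G_\delta$ subset of $\mathcal H$.*

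*Proof.* (a) The linear part of each flow generates a strongly continuous group, and the nonlinear part is a continuous cubic polynomial. Duhamel's formula gives local existence, uniqueness and continuous dependence.

Suppose first that $N<\infty$. Let $D_x,D_t$ be the two vector fields, and put $\Theta=D_t\tilde U-D_x\tilde V+[\tilde U,\tilde V]$. Then
$$[D_t,D_x]\phi^{(s)}=\Theta\phi^{(s)},\qquad [D_t,D_x]\psi^{(s)}=-\Theta^T\psi^{(s)}.$$
It follows that $[D_t,D_x]L=[\Theta,L-\Gamma]$, whereas (4.3) gives $[D_t,D_x]L=[\Theta,L]$. Thus $[\Theta,\Gamma]=0$. Since $\Theta$ has zero diagonal, $\Theta=0$.

Finitely supported points are dense in $\mathcal H$ and keep their support under the flows. So (a) follows for $N=\infty$ by continuous dependence.

(b) The unitary reduction is invariant, and under it the coefficient matrices of both flows are anti-Hermitian. The norms $|\phi^{(s)}|$ are therefore conserved, which gives completeness and the bound.

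(c) Conservation follows from (4.3). For $N<\infty$, the coefficients of the characteristic polynomials of $L(\lambda)$ and $L(\lambda')$ Poisson commute for all $\lambda,\lambda'$ [4, Section 4]. This is a rational identity, so it holds for complex values too. Hence $\{I_{js},I_{kr}\}$ vanishes at finitely supported points, and by continuity everywhere.

Finally, $I_{js}=\phi_j^{(s)}\psi_j^{(s)}+{}$terms of degree at least four. Every finite subfamily therefore has a Jacobian minor which is a nonzero polynomial. Baire's theorem completes the proof. ∎

For $N=\infty$, Liouville integrability is meant in the sense of (c).

## 5 The Lax equation for large spectral parameter

In this section and the next, $U\in\mathcal W_\sigma$ is a fixed function of $x$ with zero diagonal. In view of (4.2), we look for a periodic solution of
$$X_x=[i\lambda A+U,X]\tag{5.1}$$
of the form (4.1). One periodic solution is the monodromy matrix $M(x,\lambda)$, which transports $\phi$ from $x$ to $x+2\pi$. It is entire in $\lambda$, and every periodic solution commutes with it.

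Let $a_-$ and $a_+$ be the minimum and maximum of $|a_j-a_k|$ over $j\ne k$. Put
$$\mathcal Z=\Big\{\frac m{a_j-a_k}:m\in\mathbb Z,\ j\ne k\Big\},\qquad \delta=\frac1{2n^3a_+},\qquad \Omega=\{\lambda:\operatorname{dist}(\lambda,\mathcal Z)>\delta/4\}.$$
The set $\mathcal Z$ is a union of fewer than $n^2$ progressions, each of step at least $1/a_+$. Hence every component of its open $\delta$-neighbourhood in $\mathbb R$ has length at most $2\delta n^2$.

Let $D_\nu$ be the open discs with these components as diameters, with centres $\zeta_\nu$ and radii $\rho_\nu\in[\delta,\delta n^2]$. The discs are disjoint, and $\mathcal Z$ is at distance at least $\delta$ from their boundaries. The annuli
$$\mathcal A_\nu=\{\rho_\nu-3\delta/4<|\lambda-\zeta_\nu|<\rho_\nu-\delta/4\}$$
lie in $\Omega$.

Any $n$ points of $\mathbb R/\mathbb Z$ leave a gap of length at least $1/n$. So there are integers $m_{\nu j}$ such that the numbers $\zeta_\nu a_j-m_{\nu j}$ lie in a subinterval of $[-1,1]$ of length $1-1/n$. Set
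$$p_{\nu j}(\lambda)=\lambda a_j-m_{\nu j},\qquad Y_\nu(x)=\operatorname{diag}(e^{im_{\nu j}x}).$$
Then
$$|p_{\nu j}-p_{\nu k}|\le1-\frac1{2n}\quad\text{on }D_\nu.\tag{5.2}$$

Below, $o(1)$ refers to $|\lambda|\to\infty$, and all estimates are uniform in $x$ and $\nu$. The next lemma is a Fourier block reduction, in the spirit of the one used for $2\times2$ Dirac operators in [10].

**Lemma 5.1.** *There is $\Lambda_0$ with the following properties.*

*(a) On $\Omega_0=\Omega\cap\{|\lambda|>\Lambda_0\}$, the eigenvalues $\omega_k(\lambda)$ of $M$ are distinct and holomorphic. Its spectral projections $\Pi_k$ are periodic solutions of (5.1), holomorphic in $\lambda$, and $\Pi_k=E_{kk}+o(1)$.*

*(b) If $|\zeta_\nu|>\Lambda_0$, there are a periodic matrix $W(x,\lambda)$ and a matrix $Q(\lambda)$, holomorphic in $D_\nu$, such that*
$$W_x=(i\lambda A+U)W-iWQ,\qquad W=Y_\nu+o(1),\tag{5.3}$$
$$Q_{jj}=p_{\nu j}+o(1),\qquad \sum_{j\ne k}|Q_{jk}|\le\varepsilon_\nu.$$
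*Here $\varepsilon_\nu>0$ and $\sum_\nu\langle\zeta_\nu\rangle^\sigma\varepsilon_\nu<\infty$. If $U$ is anti-Hermitian, we can arrange that $W$ is unitary and $Q$ is Hermitian for real $\lambda$.*

*Proof.* Let $\mathcal S_\Lambda$ be the disjoint union of $\Omega\cap\{|\lambda|>\Lambda\}$ and the discs $D_\nu$ with $|\zeta_\nu|>\Lambda$. We work in the Banach algebra of matrix Fourier series whose coefficients are holomorphic on $\mathcal S_\Lambda$, with norm
$$\|F\|=\sum_{j,k,m}\langle m\rangle^\sigma\sup_{\mathcal S_\Lambda}|\hat F_{jk}(m)|.$$
The supremum is taken inside the sum. This is what will make the $\varepsilon_\nu$ summable.

On $\Omega$, call $(j,k,m)$ resonant if $j=k$ and $m=0$. On $D_\nu$, call it resonant if $m=m_{\nu j}-m_{\nu k}$. By (5.2), every nonresonant triple satisfies
$$|m-\lambda(a_j-a_k)|\ge c_0:=\min(1/2n,\ a_-\delta/4).$$
Let $P$ keep the resonant coefficients. Let $T$ delete them and divide the others by $i(m-\lambda(a_j-a_k))$. Then $\|P\|\le1$ and $\|T\|\le1/c_0$.

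We claim that, as $\Lambda\to\infty$,
$$\|PU\|\to0,\qquad\|TU\|\to0,\qquad\sup_{\|F\|\le1}\|T(U\,TF)\|\to0.\tag{5.4}$$
By density it suffices to take $U=e^{idx}E_{jr}$ with $j\ne r$. The first two limits hold because $|d-\lambda(a_j-a_r)|\to\infty$. In the third, the two divisors differ by $i(d-\lambda(a_j-a_r))$. One of them is therefore uniformly large, and the other has modulus at least $c_0$.

Let $Sg=T(Ug)$. By (5.4), $\|S^2\|\to0$. Hence $(1-S)^{-1}=(1+S)(1-S^2)^{-1}$ has norm at most some $C$ for all large $\Lambda$. Consider the map
$$g\longmapsto(1-S)^{-1}T\big(U-g\,P(U+Ug)\big).$$
It sends $0$ to an element of norm at most $C\|TU\|$. On the ball $\|g\|\le r$, its Lipschitz constant is at most $Cc_0^{-1}(\|PU\|+2r\|U\|)$.

For $r$ small and $\Lambda$ large, the map is thus a contraction of that ball. Let $g$ be its fixed point, and put $K=P(U+Ug)$. The fixed points for different $\Lambda$ agree by uniqueness, and $\|g\|,\|K\|\to0$ as $\Lambda\to\infty$.

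We have $g=T(U+Ug-gK)$, so $Pg=0$. Since $K$ has only resonant coefficients, $P(gK)=(Pg)K=0$. Therefore $G=I+g$ satisfies
$$G_x=(i\lambda A+U)G-G(i\lambda A+K).$$

On $\Omega$, the matrix $K$ is diagonal and independent of $x$. Part (a) follows with $\Pi_k=GE_{kk}G^{-1}$ and $\omega_k=\exp2\pi(i\lambda a_k+K_{kk})$. These eigenvalues are distinct once $|K_{jj}-K_{kk}|<c_0$.

On $D_\nu$, the matrix $Y_\nu^{-1}KY_\nu$ is independent of $x$. Then (5.3) holds with
$$W=GY_\nu,\qquad Q=\operatorname{diag}(p_{\nu j})-iY_\nu^{-1}KY_\nu.$$
For $j\ne k$ we have $|Q_{jk}|\le\beta(m_{\nu j}-m_{\nu k})$, where $\beta(m)=\sum_{j,k}\sup|\hat K_{jk}(m)|$ and $\sum\langle m\rangle^\sigma\beta(m)<\infty$.

Now $m_{\nu j}-m_{\nu k}=\zeta_\nu(a_j-a_k)+O(1)$, and the centres are $2\delta$-separated. So each integer occurs as $m_{\nu j}-m_{\nu k}$ for boundedly many $\nu$. This proves the summability. Adding $e^{-|\zeta_\nu|}$ makes $\varepsilon_\nu$ positive.

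Finally, let $U$ be anti-Hermitian, and write $F^\sharp(\lambda)=F(\bar\lambda)^*$. The periodic matrix $H=W^\sharp W$ satisfies
$$H_x=i(Q^\sharp H-HQ).$$
By (5.2), the operator $X\mapsto Q^\sharp X-XQ$ has norm less than $1$ for large $|\zeta_\nu|$. Taking Fourier coefficients shows that $H$ is independent of $x$ and that $Q^\sharp H=HQ$. Also $H=I+o(1)$.

Replace $W$ by $WH^{-1/2}$ and $Q$ by $H^{1/2}QH^{-1/2}$. This preserves (5.3) and gives $W^\sharp W=I$ and $Q^\sharp=Q$.

The entry $H_{jk}$ is the Fourier coefficient of $(G^\sharp G)_{jk}$ at $m_{\nu j}-m_{\nu k}$, and $G^\sharp G$ belongs to our algebra. So the off-diagonal part of $H$ obeys a summable bound of the same kind as that of $Q$. The same is then true of $H^{\pm1/2}$ and, since $Q$ is bounded, of the new $Q$. ∎

The projections $\Pi_k$ need not continue into $D_\nu$. We replace them there by resolvents with small residues. This construction is insensitive to the mutual distances of the resonances in $D_\nu$.

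**Lemma 5.2.** *For large $|\zeta_\nu|$, there are periodic solutions $L_{\nu1},\dots,L_{\nu n}$ of (5.1), meromorphic in $D_\nu$, with these properties.*

*(a) They have at most $n(n-1)$ poles in total, and no two of them have a common pole. The poles are simple and lie within $\delta/8$ of $\mathcal Z$. The residues have rank one and norm $O(\varepsilon_\nu)$.*

*(b) On $\mathcal A_\nu$ we have $L_{\nu j}=\sum_k(F_\nu)_{kj}\Pi_k$, where $F_\nu(\lambda)=I+O(\varepsilon_\nu)$ is holomorphic.*

*(c) If $U$ is anti-Hermitian, the poles are real and the residues are Hermitian.*

*Proof.* Drop the index $\nu$, and write $q_j=Q_{jj}$. For numbers $\eta_j\in[2\varepsilon,C_1\varepsilon]$ to be chosen, set
$$X_j=\eta_j\big(Q-q_jI+\eta_jI\big)^{-1},\qquad L_j=WX_jW^{-1}.$$
Since $X_j$ commutes with $Q$, (5.3) shows that $L_j$ is a periodic solution of (5.1).

The diagonal entries of $Q-q_jI+\eta_jI$ are $\eta_j$ and $d_{jl}=\eta_j+q_l-q_j$ for $l\ne j$. The zero of the linear function $p_l-p_j$ belongs to $\mathcal Z$. If it lies outside $D$, then $|d_{jl}|\ge a_-\delta/2$ on $D$.

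If it lies in $D$, Rouché's theorem and Cauchy's estimate show that $d_{jl}$ has exactly one zero $z_{jl}$ in $D$. This zero is within $o(1)$ of $\mathcal Z$, and
$$|d_{jl}(\lambda)|\ge\frac{a_-}2|\lambda-z_{jl}|\quad\text{on }D,\qquad\frac{dz_{jl}}{d\eta_j}=-\frac1{a_l-a_j}+o(1).$$

Put $r=4\varepsilon/a_-$. We choose $\eta_1,\dots,\eta_n$ in turn so that all the $z_{jl}$ are more than $2r$ apart. For fixed $j$, the numbers $1/(a_l-a_j)$ are distinct and nonzero. So as $\eta_j$ varies, the real parts of the $z_{jl}$ move at speeds bounded away from zero, both relative to each other and relative to the zeros already chosen. Each of the boundedly many conditions thus excludes a set of $\eta_j$ of length $O(\varepsilon)$, with a constant depending only on $A$. The choice is therefore possible if $C_1=C_1(A)$ is large enough.

Outside the discs $|\lambda-z_{jl}|<r$, every diagonal entry of $Q-q_jI+\eta_jI$ has modulus at least $2\varepsilon$. Its off-diagonal part has operator norm at most $\varepsilon$. The matrix is therefore invertible there, with inverse of operator norm at most $1/\varepsilon$. This remains true when the off-diagonal part is multiplied by any number in $[0,1]$.

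By the argument principle, the determinant has exactly one zero in each of these discs, and that zero is simple. It gives a simple pole of $X_j$ with a residue of rank one. Integration over the boundary circle bounds the residue by $r\eta_j/\varepsilon=O(\varepsilon)$. This proves (a).

If $Q^\sharp=Q$, the $z_{jl}$ are real and the determinant is real on the real axis. Its single zero in each disc is then real, and (c) follows.

On $\mathcal A_\nu$, the differences $q_j-q_k$ are bounded away from zero. Since the perturbation is off-diagonal, $Q$ has eigenvalues $\hat q_k=q_k+O(\varepsilon^2)$, with spectral projections $E_{kk}+O(\varepsilon)$. Conjugation by $W$ turns these into rank-one projections that commute with $M$ and are close to $E_{kk}$. They must be the $\Pi_k$. Hence
$$F_{kj}=\frac{\eta_j}{\eta_j+\hat q_k-q_j}=\delta_{kj}+O(\varepsilon),$$
where the case $k=j$ uses $\eta_j\ge2\varepsilon$. ∎

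## 6 The Lax operator of a periodic potential

We now glue the local solutions together. We use Birkhoff's factorization theorem [11]: a matrix function that is holomorphic and invertible near a circle $|\lambda|=\Lambda$ equals $\Xi_-\operatorname{diag}(\lambda^{k_j})\,\Xi_+$ with integers $k_j$. Here $\Xi_+$ is holomorphic and invertible on $|\lambda|\le\Lambda$, and $\Xi_-$ is so on $|\lambda|\ge\Lambda$, including $\infty$.

**Theorem 6.1.** *Let $U\in\mathcal W_\sigma$ have zero diagonal. There are an admissible sequence, with $\langle\lambda_s\rangle\ge cs$ for some $c>0$, and solutions $\phi^{(s)},\psi^{(s)}$ of (2.1) at $\lambda_s$, such that (3.1) holds for all $x$. Each $R_s$ is periodic, and*
$$|\phi^{(s)}(0)|=|\psi^{(s)}(0)|,\qquad\sum_s\langle\lambda_s\rangle^\sigma|\phi^{(s)}(0)|^2<\infty.\tag{6.1}$$
*If $U$ is anti-Hermitian, the data can be chosen unitary.*

*Proof.* Take a large real $\Lambda$ lying in no $D_\nu$. Since $\mathcal Z=-\mathcal Z$, the circle $|\lambda|=\Lambda$ is at distance at least $\delta$ from $\mathcal Z$. From now on, $\nu$ runs over the discs outside this circle. Let $D'_\nu$ be the disc of radius $\rho_\nu-\delta/4$ about $\zeta_\nu$, and let $C_\nu$ be the concentric circle of radius $\rho_\nu-\delta/2$.

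*Step 1: the small discs.* For $w$ bounded and holomorphic on $\mathcal A_\nu$, and $\lambda$ outside $C_\nu$, let
$$\mathcal P_\nu w(\lambda)=\frac1{2\pi i}\oint_{C_\nu}\frac{w(z)\,dz}{\lambda-z}.$$
The function $w-\mathcal P_\nu w$ continues holomorphically to $D'_\nu$. We have $|\mathcal P_\nu w|\le C\sup|w|$ outside $D'_\nu$. By the maximum principle, also $|w-\mathcal P_\nu w|\le C\sup|w|$ in $D'_\nu$.

For a uniformly bounded family of holomorphic matrices $h_\nu$ on $D'_\nu$, put $w_\nu=(F_\nu-I)h_\nu$, and consider the equations
$$h_\nu=I-(w_\nu-\mathcal P_\nu w_\nu)+\sum_{\nu'\ne\nu}\mathcal P_{\nu'}w_{\nu'}.$$
The linear part of the right side has norm at most $C\sum\varepsilon_\nu$, which tends to zero as $\Lambda\to\infty$. For large $\Lambda$, a Neumann series gives a bounded solution. Then
$$f=I+\sum_\nu\mathcal P_\nu w_\nu$$
is holomorphic outside the circles $C_\nu$, and $f=F_\nu h_\nu$ between $C_\nu$ and $\partial D'_\nu$. Moreover, $|f-I|\le1/2$ outside the discs $D'_\nu$, and $f(iy)\to I$ as $y\to\infty$. We now fix $\Lambda$.

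*Step 2: the central disc.* Near $|\lambda|=\Lambda$ we have
$$M^{j-1}=\sum_k(F_0)_{kj}\Pi_k,$$
where $F_0=(\omega_k^{j-1})_{k,j}$ is an invertible Vandermonde matrix. Apply Birkhoff's theorem to $\Xi=f^{-1}F_0$.

Let $\mathcal O$ be the space of $\mathbb C^n$-valued holomorphic germs along the circle. Let $\mathcal O_+$ consist of those that continue inside, and $\mathcal O_-$ of those that continue outside and vanish at $\infty$. Fix an integer $d\ge\max(1,k_1,\dots,k_n)$. If a polynomial $\pi$ of degree $d$ has distinct zeros, all inside the circle, then
$$\mathcal O=\mathcal O_-+\pi^{-1}\Xi\,\mathcal O_+ .\tag{6.2}$$
Indeed, multiplication by $\lambda^{-d}\pi\,\Xi_-^{-1}$ preserves $\mathcal O$ and $\mathcal O_-$. It takes the last summand to $\operatorname{diag}(\lambda^{k_j-d})\mathcal O_+$, which contains $\mathcal O_+$.

By (6.2) and partial fractions, the quotient $\mathcal Q=\mathcal O/(\mathcal O_-+\Xi\mathcal O_+)$ is spanned by the elements $\Xi\,y/(\lambda-\xi)$. Here $y\in\mathbb C^n$, and $\xi$ runs over *any* $d$ distinct interior points. In particular, $\mathcal Q$ has finite dimension.

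The discriminant of $M$ is entire and not identically zero. So $M(x,\xi)$ has simple spectrum for all but finitely many $\xi\in(-\Lambda,\Lambda)$. For such $\xi$, call $(\xi,y)$ *elementary* if $\sum_jy_jM(x,\xi)^{j-1}$ is a spectral projection of rank one. The corresponding vectors $y$ form a basis of $\mathbb C^n$.

If some elementary pairs do not yet span $\mathcal Q$, then among any $d$ new such points there is one with an elementary pair that enlarges the span. Hence $\mathcal Q$ is spanned by finitely many elementary pairs $(\xi_i,y_i)$ with distinct $\xi_i$.

Apply this to the constant vector $\gamma=(\gamma_1,\dots,\gamma_n)^T$. We obtain
$$\mathbf c\in\gamma+\mathcal O_-,\qquad h_0\in\mathcal O_++\sum_i\mathbb C\,\frac{y_i}{\lambda-\xi_i},\qquad f\mathbf c=F_0h_0 .$$

*Step 3: gluing.* Define
$$L=\begin{cases}\sum_j(h_0)_jM^{j-1},&|\lambda|\le\Lambda,\\[2pt]\sum_j(h_\nu\mathbf c)_jL_{\nu j},&\lambda\in D'_\nu,\\[2pt]\sum_k(f\mathbf c)_k\Pi_k,&\text{otherwise.}\end{cases}$$
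By Steps 1 and 2, these expressions agree near the common boundaries. So $L$ is a periodic solution of (5.1), meromorphic in $\mathbb C$.

Its poles $\lambda_s$ are simple, and its residues $R_s(x)$ have rank one. Finitely many poles lie in the central disc. Each $D'_\nu$ contains at most $n(n-1)$ of them, with residues $O(\varepsilon_\nu)$. Ordered by modulus, the poles form an admissible sequence with $\langle\lambda_s\rangle\ge cs$, and
$$\sum_s\langle\lambda_s\rangle^\sigma\sup_x|R_s(x)|<\infty .$$

The function $L-\sum_sR_s/(\lambda-\lambda_s)$ is entire. It is bounded on the third region, which has positive distance from the poles. By the maximum principle it is bounded in the discs as well, so it is constant in $\lambda$. Along $\lambda=iy$ it tends to $\sum\gamma_kE_{kk}=\Gamma$. Thus $L$ has the form (4.1).

Each $R_s$ solves (5.1) at $\lambda_s$. Factor $R_s(0)=\phi^{(s)}(0)\psi^{(s)}(0)^T$ with factors of equal norm, and propagate the factors by (2.1). Then $R_s=\phi^{(s)}\psi^{(s)T}$ for all $x$, and (6.1) holds. Since $L$ solves (5.1), the identity (4.2) gives (3.1).

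*Step 4: reality.* Let $U$ be anti-Hermitian. All the poles are then real. Each $R_s$ is a complex multiple of a Hermitian matrix of rank one. In the small discs this follows from Lemma 5.2(c), and at the points $\xi_i$ it follows from the unitarity of $M$.

Taking the Hermitian part of (3.1) replaces $R_s$ by $(R_s+R_s^*)/2$. This is again a periodic solution of (5.1), of rank at most one and of no larger norm. Discard the terms that vanish, and write the others as $\pm\phi^{(s)}\phi^{(s)*}$. ∎

## 7 Involutive solutions

The converse rests on one estimate. Suppose that $U$ is involutive near $\mathcal I\times\{t\}$, where $\mathcal I$ is a compact interval. Let $\chi$ be a smooth function supported in $\mathcal I$, and fix $x_0\in\mathcal I$.

By (2.1), the functions $e^{-i(\operatorname{Re}\lambda_s)Ax}\phi^{(s)}$ and $e^{i(\operatorname{Re}\lambda_s)Ax}\psi^{(s)}$ solve linear systems whose coefficients are bounded independently of $s$. Hence
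$$\chi\,(R_s)_{jk}=e^{i\xi x}w(x),\qquad\xi=(a_j-a_k)\operatorname{Re}\lambda_s,\qquad\|w\|_{H^1}\le C|\phi^{(s)}(x_0)||\psi^{(s)}(x_0)|.\tag{7.1}$$
The constant depends only on $\chi$, $\mathcal I$, $A$, $\sup|\operatorname{Im}\lambda_s|$ and $\sup_{\mathcal I}|U|$. Parseval's identity and the Cauchy–Schwarz inequality give, for $d\ge0$,
$$\int|\hat w|\le C\|w\|_{H^1},\qquad\sum_{|m-\xi|\ge d}|\hat w(m-\xi)|\le C\langle d\rangle^{-1/2}\|w\|_{H^1}.\tag{7.2}$$

**Theorem 7.1 (periodic solutions).** *Let $U$ be a solution of (2.3) on $\mathbb R\times J$ that is $2\pi$-periodic in $x$. For any real $\Gamma$ with distinct diagonal entries, the following are equivalent:*

1. *$U(\cdot,0)\in\mathcal W$;*
2. *$U$ is involutive on $\mathbb R\times J$;*
3. *$U(\cdot,t)\in\mathcal W$ for every $t\in J$.*

*If $U(\cdot,0)\in\mathcal W_\sigma$, the data in (2) can be chosen to satisfy (6.1). If $U(\cdot,0)$ is also anti-Hermitian, they can be chosen unitary.*

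*Proof.* Assume (1). Theorem 6.1 provides eigenfunctions satisfying the constraint at $t=0$. Extend them to $\mathbb R\times J$ by (2.2). Lemma 3.1 with $\ell=\infty$ gives (2), together with the additional assertions.

Assume (2), and choose $\chi$ with $\sum_l\chi(x+2\pi l)=1$. The Fourier coefficients of $U(\cdot,t)$ are, up to a constant, the values of $\widehat{\chi U}$ at the integers. Insert (3.1), apply (7.1) and (7.2) with $d=0$, and sum over $s$. This gives (3). Clearly (3) implies (1). ∎

**Theorem 7.2 (solutions without boundary conditions).** *Let $U$ be any solution on $\mathbb R\times J$. The following are equivalent:*

1. *$\chi U(\cdot,0)$ has an integrable Fourier transform for every $\chi\in C_c^\infty(\mathbb R)$;*
2. *$U$ is involutive on a neighbourhood of each compact subset of $\mathbb R\times J$.*

*In particular, every $C^1$ solution has property (2).*

*Proof.* Condition (1) follows from (2) by (7.1) and (7.2).

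Conversely, choose $\ell<\infty$ so that $\mathcal T_\ell$ contains the given compact set, and take $\chi=1$ on $[-\ell,\ell]$. Periodize $\chi U(\cdot,0)$ with a period larger than the diameter of its support. A compactly supported function with integrable Fourier transform has a periodization in the Wiener algebra [12]. Theorem 6.1, after scaling, therefore gives data satisfying (3.1) for $U$ on $(-\ell,\ell)\times\{0\}$. Apply Lemma 3.1. ∎

Both the Wiener condition and the passage to $N=\infty$ are needed. For any continuous periodic function $f$, the anti-Hermitian matrix
$$U=f(x+c_{12}t)E_{12}-\overline{f(x+c_{12}t)}\,E_{21}$$
solves (2.3). It is involutive exactly when $f$ has an absolutely convergent Fourier series. If such an $f$ is not analytic, finitely many eigenvalues cannot suffice.

In the anti-Hermitian case, the conserved norms $|\phi^{(s)}|$ control the solution for all time.

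**Theorem 7.3.** *Let $U_0\in\mathcal W_\sigma$ be anti-Hermitian with zero diagonal. Take unitary data for $U_0$ as in Theorem 6.1, and put*
$$\mu=\sum_s|\phi^{(s)}(0)|^2,\qquad\tau_N=\sum_{s>N}|\phi^{(s)}(0)|^2 .$$

*(a) The solution $U$ with initial value $U_0$ exists on $\mathbb R^2$ and satisfies $|U|\le\kappa\mu$. Its orbit $\{U(\cdot,t):t\in\mathbb R\}$ is bounded and relatively compact in $\mathcal W$.*

*(b) Let $U_N$ be the involutive solution of the finite-dimensional Liouville integrable flows obtained by keeping the first $N$ eigenvalues and their data at the origin. Then*
$$|U(x,t)-U_N(x,t)|\le\kappa\,\tau_N\,e^{2\kappa\mu(|x|+|t|)},\qquad\tau_N=o(N^{-\sigma}).$$

*Proof.* (a) Theorem 4.1(b) gives a global solution with initial value $U_0$ and the stated bound. It is periodic by uniqueness.

The constant in (7.1) and the norms $|\phi^{(s)}|$ are independent of $t$. So the terms with $s>N$ contribute at most $C\tau_N$ to $\sum_m|\hat U(m,t)|$. By (7.2), the contribution of each of the first $N$ terms is bounded and has uniformly small Fourier tails. This proves relative compactness.

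(b) Let $\phi_N^{(s)}$ and $R_N$ refer to the truncated flows. Put
$$d^2=\sum_{s\le N}|\phi^{(s)}-\phi_N^{(s)}|^2,\qquad e=2\mu^{1/2}d+\tau_N.$$
Then $|R-R_N|\le e$, so both $|U-U_N|$ and $|V-V_N|$ are at most $\kappa e$.

The coefficient matrices are anti-Hermitian. Hence, along either flow, $d$ grows at rate at most $\kappa e\mu^{1/2}$, and $e$ at rate at most $2\kappa\mu e$. Since $e=\tau_N$ at the origin, the estimate follows. Finally, (6.1) and $\langle\lambda_s\rangle\ge cs$ give $N^\sigma\tau_N\to0$. ∎

## 8 Summary and conclusion

With finitely many eigenvalues, the constraints of [3,4] select finite-dimensional families of analytic solutions. With square summable sequences of eigenfunctions, the same constraints give precisely the periodic solutions in the Wiener algebra. They also give, on compact sets, every solution that lies locally in that algebra. The decomposition of the multi-wave interaction equations into two commuting constrained flows is therefore exact for all such solutions.

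The eigenvalues, and the quantity $\mu$ in Theorem 7.3, depend on the solution. We have not constructed action-angle variables for $N=\infty$. Nor have we obtained a single representation valid on the whole line for nonperiodic data, where a continuous spectral measure can be expected to replace the sequence $(\lambda_s)$.

## References

[1] C. W. Cao, Nonlinearization of the Lax system for AKNS hierarchy, *Sci. China Ser. A* **33** (1990) 528–536.

[2] W. X. Ma and W. Strampp, An explicit symmetry constraint for the Lax pairs and the adjoint Lax pairs of AKNS systems, *Phys. Lett. A* **185** (1994) 277–286.

[3] W. X. Ma, Binary Bargmann symmetry constraints of soliton equations, arXiv:nlin/0104069.

[4] W. X. Ma and Z. X. Zhou, Binary symmetry constraints of $\mathcal N$-wave interaction equations in 1+1 and 2+1 dimensions, *J. Math. Phys.* **42** (2001) 4345–4382; arXiv:nlin/0105061.

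[5] M. R. Adams, J. Harnad and J. Hurtubise, Isospectral Hamiltonian flows in finite and infinite dimensions II. Integration of flows, *Comm. Math. Phys.* **134** (1990) 555–585.

[6] G. Hesketh, Baker–Akhiezer realization and reconstruction for three-wave interactions in canonical multiwave Hamiltonians, arXiv:2611.29831.

[7] H. P. McKean and E. Trubowitz, Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points, *Comm. Pure Appl. Math.* **29** (1976) 143–226.

[8] P. Deift, F. Lund and E. Trubowitz, Nonlinear wave equations and constrained harmonic motion, *Comm. Math. Phys.* **74** (1980) 141–188.

[9] M. U. Schmidt, Integrable systems and Riemann surfaces of infinite genus, *Mem. Amer. Math. Soc.* **122** (1996), no. 581; arXiv:solv-int/9412006.

[10] P. Djakov and B. Mityagin, Instability zones of periodic 1-dimensional Schrödinger and Dirac operators, *Russian Math. Surveys* **61** (2006) 663–766.

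[11] K. Clancey and I. Gohberg, *Factorization of Matrix Functions and Singular Integral Operators* (Birkhäuser, Basel, 1981).

[12] Y. Katznelson, *An Introduction to Harmonic Analysis*, 3rd ed. (Cambridge University Press, 2004).
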